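\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\br}{\bar\rho}
\newcommand{\uW}{\underline W}
\newcommand{\oW}{\overline W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{WELL-POSEDNESS OF PRANDTL EQUATIONS FOR COMPRESSIBLE FLOW UP TO THE ONSET OF BACK FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} In this paper, we study the two dimensional Prandtl equations for isentropic compressible flow with an arbitrary pressure gradient. The initial tangential velocity is only assumed to be strictly monotone in the normal variable. No tangential regularity, compatibility condition or decay rate is required. We prove that there is a unique monotone solution, that it is smooth up to the boundary for positive times, and that it can be continued until the wall shear stress degenerates in the region of adverse pressure. All such solutions, from all starting times, are global if and only if the pressure is favorable. The proof uses the Crocco transformation, barriers and paralinearization.

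\section{Introduction}

We are concerned with the boundary layer of a slightly viscous isentropic compressible fluid along a no-slip wall. The tangential and normal velocities $u,v$ in the layer satisfy, for $t>0$, $x\in\R$ and $\eta>0$,
\begin{equation}\label{1.1}
\begin{cases}
u_t+uu_x+vu_\eta-\dfrac1{\br}u_{\eta\eta}+P_x=0,\\[2mm]
(\br u)_x+(\br v)_\eta=-\br_t,
\end{cases}
\end{equation}
together with
\begin{equation}\label{1.2}
u|_{t=0}=u_0,\qquad u|_{\eta=0}=v|_{\eta=0}=0,\qquad \lim_{\eta\to\infty}u=U .
\end{equation}
The density $\br(t,x)$, velocity $U(t,x)$ and enthalpy $P(t,x)$ of the outer flow on the wall are given, and they obey Bernoulli's law $U_t+UU_x+P_x=0$. The periodic problem is a special case, and $\br\equiv1$ gives the classical Prandtl equations.

For the classical equations with $u_\eta>0$, local well-posedness is due to Oleinik, cf. \cite{OS}, and proofs by energy methods were found in \cite{AWXY,MW}. Without monotonicity there are blowup and ill-posedness results \cite{EE,GD}. For \eqref{1.1}, Wang, Xie and Yang \cite{WXY} proved local well-posedness in weighted Sobolev spaces. Their data are periodic, have at least $38$ derivatives, are compatible to the same order, and satisfy two-sided algebraic bounds on $\partial_\eta u_0$. Other local results for regular monotone data are in \cite{GGW,FRY}.

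On long time intervals, Xin and Zhang \cite{XZ} constructed weak solutions of the classical equations under the favorable condition $P_x\le0$; see \cite{DG} for compressible flow. Uniqueness and interior regularity in the Crocco variables were studied by Xin, Zhang and Zhao \cite{XZZ}. The closest earlier work is that of Jia, Lei and Yuan \cite{JLY}. For the inflow problem with $\br\equiv U\equiv1$, they proved that weak solutions are smooth up to the wall, and they obtained global classical solutions for regular data with prescribed matching rates. They state the extension to favorable pressures as an expectation. For adverse pressure, Wang and Zhu \cite{WZhu} showed that a classical solution, as long as it exists, can lose monotonicity first only on the wall, and they gave a sufficient condition for back flow. A blowup criterion in Sobolev spaces is given in \cite{WZ}.

Our purpose is to solve \eqref{1.1}--\eqref{1.2} for every pressure gradient, with monotonicity as the only hypothesis on the data, and to identify what limits the life span.

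\medskip
\underline{\bf Main assumptions (H)}:
\begin{enumerate}
\item[(H1)] $\br$ and $U$ are positive and smooth on $[0,T_0)\times\R$, where $0<T_0\le\infty$. For each $T<T_0$, the functions $\br,1/\br,U,1/U,U_t,U_x$ are bounded on $[0,T]\times\R$.
\item[(H2)] $u_0$ is measurable, and $u_0(x,\cdot)$ is nondecreasing on $(0,\infty)$ with values in $[0,U(0,x)]$. For each $\theta\in(0,1)$ there is $c_\theta>0$ such that
\[
u_0(x,\eta_2)-u_0(x,\eta_1)\ge c_\theta(\eta_2-\eta_1)\quad\text{if } 0<\eta_1<\eta_2\text{ and } u_0(x,\eta_2)\le\theta U(0,x).
\]
\end{enumerate}

A \emph{monotone solution} on $[0,T)$ is a pair $u\in C^2$, $v\in C^1$ on $(0,T)\times\R\times[0,\infty)$ that solves \eqref{1.1}, vanishes at $\eta=0$, has $u_\eta>0$, and satisfies:
\begin{enumerate}
\item[(M1)] $(u,u_\eta)\to(U,0)$ as $\eta\to\infty$, locally uniformly in $(t,x)\in(0,T)\times\R$;
\item[(M2)] $u_\eta$ has a positive lower bound on $\{t\le T',\ u\le\theta U\}$ for all $T'<T$ and $\theta<1$;
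\item[(M3)] $u(t)\to u_0$ in $L^1_{loc}(\R\times[0,\infty))$ as $t\to0$.
\end{enumerate}
For $0\le z<1$ we write
\begin{equation}\label{1.3}
N(t,x,z)=\big|\{\eta>0:\ u(t,x,\eta)\le zU(t,x)\}\big|,\qquad Q=\br\,\partial_zN,
\end{equation}
and we define $N_0,Q_0$ from $u_0$ in the same way. The main results are the following.

\begin{thm}\label{T1}
Assume (H). There are $T^*\in(0,T_0]$ and a monotone solution $(u,v)$ on $[0,T^*)$ of which every monotone solution with the same data is a restriction. It is periodic in $x$ if $\br,U,u_0$ are. Moreover, for $0<t\le T<T^*$:

(1) $u,v\in C^\infty((0,T^*)\times\R\times[0,\infty))$, and $u_\eta\le Ct^{-1/2}$ with $C$ depending only on $T$ and the outer flow.

(2) If $\tilde u$ is a monotone solution on $[0,T)$ with the same outer flow and with data $\tilde u_0$ satisfying (H2), then for $t<T$ and $R>0$,
\[
\int_{|x|<R}\int_0^1(1-z)|Q-\tilde Q|(t)\,dzdx\le e^{Kt}\int_{|x|<R+Kt}\int_0^1(1-z)|Q_0-\tilde Q_0|\,dzdx,
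\]
where $K$ depends only on $T$ and the outer flow.

(3) If $u_0(x,\cdot)$ is Lipschitz, $u_0(x,0)=0$, and $C^{-1}\le(1+\eta)^\sigma\partial_\eta u_0\le C$ for some $\sigma>1$, then $C_T^{-1}\le(1+\eta)^\sigma u_\eta\le C_T$.
\end{thm}

\begin{thm}\label{T2}
Under the same assumptions, the following hold.

(1) If $T^*<T_0$, then for every $t_1<T^*$,
\begin{equation}\label{1.4}
\inf\{u_\eta(t,x,0):\ t_1<t<T^*,\ x\in\R,\ P_x(t,x)>0\}=0 .
\end{equation}
In particular, $T^*=T_0$ if $P_x\le0$.

(2) If $P_x(0,x_0)>0$ for some $x_0$, then $T^*\to0$ as $\eps\to0$ for the data $u_0=U(0,x)(1-e^{-\eps\eta})$. Hence the solutions reach $T_0$ for all starting times and all data satisfying (H2) if and only if $P_x\le0$.

(3) If $T^*<T_0$ and $P_x(T^*,x_0)>0$, then for $(t,x)$ near $(T^*,x_0)$ and each $\theta<1$ we have $u_\eta\ge c(\theta)\sqrt u$ on $\{u\le\theta U\}$, with $c(\theta)>0$. Near $x_0$, $u$ extends continuously to $t=T^*$ as a strictly increasing profile.
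\end{thm}

\begin{re}\rm
(1) The data of \cite{WXY} satisfy (H2) and the hypothesis of Theorem \ref{T1}(3) with $\sigma=\gamma+2$. By uniqueness, the solution of \cite{WXY} agrees with ours for as long as it is monotone, and our theorems continue it up to $T^*$.

(2) Condition (H2) allows jumps in $x$ and in $\eta$, and any rate of convergence of $u_0$ to $U$. It includes the impulsive start $u_0\equiv U(0,x)$, for which the rate $t^{-1/2}$ is attained when $\br\equiv U\equiv1$. We work on $\R$ because a periodic $P$ is favorable only if $P_x\equiv0$.

(3) We do not estimate weighted norms of higher derivatives as $\eta\to\infty$, and we do not treat the inflow problem. We also leave open whether $u$ is still smooth on the wall at the time $T^*$ itself.
\end{re}

We add some comments on the proof. The Dorodnitsyn and Crocco transformations turn \eqref{1.1} into a kinetic equation for $Q$ with nonlinear diffusion and no flux through the wall. The use of barriers for it goes back to Oleinik. Its conservative form and the $L^1$ method come from \cite{XZ,XZZ}, and the plan of proving that weak solutions are smooth is that of \cite{XZZ,JLY}. Our proof of regularity at the wall differs from the one in \cite{JLY} and allows for pressure and density. Since the equation has both a divergence and a non-divergence form, a Hopf type barrier carries the interior estimate of \cite{GIMV} to the wall. Paralinearization then leads from H\"older continuity to smoothness. In the far field, an upper barrier independent of the data replaces all decay assumptions. The resulting existence time depends on the data only through a lower bound for the shear, and this yields \eqref{1.4}.

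Section 2 contains the transformations and the comparison principle. Section 3 proves the smoothness of weak solutions. In Section 4 we construct the solution and prove both theorems.

\section{Preliminaries}

\subsection{The Crocco variables}

Set $\nu=\br$, $F=-P_x$, $y=\br\eta$ and $\tilde v=\br v+\eta(\br_t+u\br_x)$. In the variables $(t,x,y)$, the system \eqref{1.1} becomes
\[
u_t+uu_x+\tilde vu_y-\nu u_{yy}=F,\qquad u_x+\tilde v_y=0 .
\]
Let $y=Y(t,x,\xi)$, $0\le\xi<U$, be the inverse of $\xi=u(t,x,y)$, and put $q=Y_\xi$, $w=1/q=u_y$. The two equations read
\begin{equation}\label{2.1}
\tilde v=Y_t+\xi Y_x+Fq+\nu w_\xi,\qquad \partial_\xi\tilde v=Y_x .
\end{equation}
Since $Y=\tilde v=0$ at $\xi=0$, we obtain
\begin{equation}\label{2.2}
q_t+\xi q_x+(Fq+\nu w_\xi)_\xi=0,\qquad (Fq+\nu w_\xi)|_{\xi=0}=0 .
\end{equation}
Conversely, a smooth positive solution of \eqref{2.2} with $\int_0^Uq\,d\xi=\infty$ gives, through $Y=\int_0^\xi q$ and \eqref{2.1}, a smooth solution of \eqref{1.1} with $u=v=0$ on the wall.

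With $z=\xi/U$, the function in \eqref{1.3} is $Q=Uq$. Put $W=1/Q=u_\eta/(\br U)$. Then \eqref{2.2} is equivalent to
\begin{equation}\label{2.3}
Q_t+(bQ)_x+(AQ+\nu W_z)_z=0,\qquad (AQ+\nu W_z)|_{z=0}=0,
\end{equation}
where $b=zU$ and $A=(1-z)U_t/U+(1-z^2)U_x$. Note that $A|_{z=0}=-P_x/U$. The left side of the equation in \eqref{2.3} equals $-W^{-2}\LL W$, where
\[
\LL W=W_t+bW_x+AW_z-(b_x+A_z)W-\nu W^2W_{zz}.
\]
Given $T<T_0$, we fix $K\ge1$ such that for $0\le t\le T$,
\begin{equation}\label{2.4}
|A|\le K(1-z),\qquad |b|+|b_x|+|A_z|\le K,\qquad K^{-1}\le\nu\le K .
\end{equation}
Problem \eqref{2.2} also has the form \eqref{2.3}, with $(z,b,A)$ replaced by $(\xi,\xi,F)$. The next definition and Lemmas \ref{L21} and \ref{L22} apply to both.

Let $\OO$ be relatively open in $\R^2\times[0,\infty)$. A \emph{weak solution} in $\OO$ is a function $Q>0$ with $Q,1/Q\in L^\infty_{loc}(\OO)$, $Q_z\in L^2_{loc}(\OO)$ and
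\[
\int Q(\varphi_t+b\varphi_x+A\varphi_z)+\nu W_z\varphi_z=0,\qquad\varphi\in C_c^\infty(\OO).
\]
The test functions need not vanish on the wall.

Assumption (H2) implies that $N_0(x,0)=0$ and that $N_0(x,\cdot)$ is Lipschitz on each $[0,\theta]$, uniformly in $x$. Hence there is a nondecreasing function $m:(0,1]\to(0,1]$ with
\begin{equation}\label{2.5}
0\le Q_0(x,z)\le1/m(1-z).
\end{equation}
A continuous weak solution in $(0,T)\times\R\times[0,1)$ is called \emph{admissible} if:
\begin{enumerate}
\item[(C1)] $W\to0$ as $z\to1$, locally uniformly in $(t,x)\in(0,T)\times\R$;
\item[(C2)] $Q$ is bounded on $(0,T']\times\R\times[0,\theta]$ for all $T'<T$ and $\theta<1$;
\item[(C3)] $Q(t)\to Q_0$ in the sense of distributions as $t\to0$.
\end{enumerate}
Every monotone solution gives an admissible $Q$. Indeed, (M1) and (M2) give (C1) and (C2). Condition (C3) follows from (M3) and the identity
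\begin{equation}\label{2.6}
\int_0^\theta|N-N_0|\,dz=\int_0^\infty\Big|\min\Big\{\frac uU,\theta\Big\}-\min\Big\{\frac{u_0}{U(0,x)},\theta\Big\}\Big|\,d\eta,
\end{equation}
in which the last integrand vanishes for large $\eta$ by (C2).

\subsection{The comparison principle}

\begin{lem}\label{L21}
Let $f,f_z,J,S\in L^2_{loc}(\OO)$ and $g\in L^2_{loc}(\OO\cap\{z=0\})$ satisfy
\[
\int f(\varphi_t+b\varphi_x)+J\varphi_z+S\varphi+\int_{z=0}g\varphi=0,\qquad\varphi\in C_c^\infty(\OO).
\]
If $\beta\in C^2(\R)$ and $\beta''$ is bounded, then
\[
\int\beta(f)(\varphi_t+b\varphi_x)+b_x\big(\beta(f)-f\beta'(f)\big)\varphi+J\big(\beta'(f)\varphi\big)_z+S\beta'(f)\varphi+\int_{z=0}g\beta'(f)\varphi=0 .
\]
If the domain ends at a level $z=z_1$, then $\varphi$ need not vanish there, provided $f|_{z=z_1}$ takes its values in an interval on which $\beta'=0$.
\end{lem}

\begin{proof}
Mollify in $(t,x)$ only, and test the equation of the mollified function $f_\eps$ with $\beta'(f_\eps)\varphi$. The commutator with $\partial_x(b\,\cdot)$ tends to zero in $L^2_{loc}$ by Friedrichs' lemma, and $f_\eps\to f$ in $L^2_{t,x}H^1_z$ locally. Thus every term converges.
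\end{proof}

Applied to $f_\eps-f_{\eps'}$, the same computation shows that $f$ is continuous in $t$ with values in $L^2_{loc}$. Such identities may therefore be integrated between two times.

Let $\Phi$ be increasing, with $\Phi'$ bounded and Lipschitz on the relevant range. Except in Subsection 4.2, $\Phi(Q)=-1/Q$. We say that $Q$ has \emph{residual} $(S,g)$ if it satisfies the hypothesis of Lemma \ref{L21} with $J=AQ-\nu\Phi(Q)_z$. Weak solutions have residual $(0,0)$. If $W>0$ is $C^1$ and $W_{zz}$ is locally bounded, then $1/W$ has residual
\[
S=-W^{-2}\LL W,\qquad g=W^{-1}(\nu WW_z+A)|_{z=0}.
\]
We call $W$ a \emph{lower barrier} if $S,g\ge0$, and an \emph{upper barrier} if $S,g\le0$.

\begin{lem}\label{L22}
Let $Q_i$ have residual $(S_i,g_i)$, $i=1,2$. Suppose that $S_1\le S_2$ and $g_1\le g_2$ wherever $Q_1>Q_2$. Put $D=(Q_1-Q_2)_+$ and $E=(\Phi(Q_1)-\Phi(Q_2))_+$. Then, for Lipschitz $\varphi\ge0$ with compact support in $(x,z)$,
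\begin{equation}\label{2.7}
\Big[\int D\varphi\,dxdz\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int D(\varphi_t+b\varphi_x+A\varphi_z)-\nu E_z\varphi_z .
\end{equation}
At an upper boundary $z=z_1$ on which $Q_1\le Q_2$, $\varphi$ need not vanish.
\end{lem}

\begin{proof}
Apply Lemma \ref{L21} to $f=Q_1-Q_2$. Take $\beta=0$ on $(-\infty,0]$, $\beta'=1$ on $[\delta,\infty)$ and $0\le\beta''\le2/\delta$. The residuals have the favorable sign, and $|\beta-f\beta'|\le\delta$. The term containing $\beta''$ is
\[
\int\beta''(f)f_z\big[Af-\nu\Phi'(Q_1)f_z-\nu(\Phi'(Q_1)-\Phi'(Q_2))\partial_zQ_2\big]\varphi
\le C\int_{\{0<f<\delta\}}|f_z|(1+|\partial_zQ_2|)\varphi .
\]
The right side tends to zero with $\delta$, and \eqref{2.7} follows.
\end{proof}

\begin{pro}\label{P21}
Let $\TT=\{t_1<t\le t_2,\ |x-x_0|<R-K(t-t_1)\}$ with $0\le t_1<t_2\le T$. Let $Q_i=1/W_i$ be positive and continuous on $\TT\times[0,1)$, and satisfy the hypotheses of Lemma \ref{L22} for \eqref{2.3}. Assume that $D(t)\to D_0$ in $L^1_{loc}$ as $t\downarrow t_1$, and that
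\begin{equation}\label{2.8}
\lim_{\theta\to1}\int_{t_1}^{t_2}\sup_{(t,x)\in\TT,\ z\ge\theta}W_2(t,x,z)\,dt=0,
\end{equation}
the supremum being over $(x,z)$. Then for $t_1<t\le t_2$,
\[
\int_{|x-x_0|<R-K(t-t_1)}\int_0^1(1-z)D(t)\le e^{K(t-t_1)}\int_{|x-x_0|<R}\int_0^1(1-z)D_0 .
\]
\end{pro}

\begin{proof}
Let $\Theta=\chi(|x-x_0|+K(t-t_1))$, where $0\le\chi\le1$ is Lipschitz, nonincreasing and supported in $[0,R)$. Then $\Theta_t+b\Theta_x\le0$. Put $z_\eps(t)=1-\eps e^{Kt}$ and $\varphi=e^{-Kt}\Theta\,(z_\eps-z)_+$. By \eqref{2.4}, $z_\eps'-A\le K(z_\eps-z)$, so $\varphi_t+b\varphi_x+A\varphi_z\le0$. Since $0\le E\le W_2$,
\[
-\int\nu E_z\varphi_z\,dz=\nu e^{-Kt}\Theta\,\big(E|_{z=z_\eps}-E|_{z=0}\big)\le K\Theta\,W_2|_{z=z_\eps}.
\]
Use \eqref{2.7} and let the lower time tend to $t_1$. Then let $\eps\to0$, using \eqref{2.8}, and finally let $\chi\uparrow1_{[0,R)}$.
\end{proof}

\subsection{Two known estimates}

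The first is the H\"older estimate of Golse, Imbert, Mouhot and Vasseur \cite[Theorem 3]{GIMV}, combined with a covering argument.

\begin{lem}\label{L23}
Let $G'\Subset G\Subset\R^2$ be open and let $t_1<t_2<t_3$. Suppose that $f\in L^\infty_tL^2_{x,\xi}\cap L^2_{t,x}H^1_\xi$ solves
$f_t+\xi f_x=(af_\xi)_\xi+Bf_\xi$ in $(t_1,t_3)\times G$, with measurable $a,B$ satisfying $0<\lambda\le a\le\Lambda$ and $|B|\le\Lambda$. Then
\[
\|f\|_{C^\alpha((t_2,t_3)\times G')}\le C\|f\|_{L^2((t_1,t_3)\times G)},
\]
where $\alpha>0$ and $C$ depend only on $\lambda,\Lambda$ and the sets.
\end{lem}

It applies to \eqref{2.2} in $\{\xi>0\}$, with $a=\nu q^{-2}$ and $B=-F$.

Next, let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks in $\tau=(t,x)\in\R^2$, and let $T_a$ denote the paraproduct.

\begin{lem}\label{L24}
Let $s>0$ and $0<\alpha<1$. Let $\Gamma$ be smooth with $\Gamma(0)=0$, and let $h\in C_c^\infty(\R^2)$. For $p\in H^s\cap C^\alpha$ we have $\|\Gamma(p)\|_{H^s}\le C\|p\|_{H^s}$ and
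\[
\sum_j2^{2j(s+\alpha)}\Big(\|\Delta_j\Gamma(p)-\Gamma'(p)\Delta_jp\|_{L^2}^2+\|[\Delta_j,h]p\|^2_{L^2}\Big)\le C\|p\|_{H^s}^2,
\]
where $C$ depends only on $s,\alpha,\Gamma,h$ and $\|p\|_{C^\alpha}$.
\end{lem}

This is the dyadic form of Bony's paralinearization theorem, which states that $\|\Gamma(p)-T_{\Gamma'(p)}p\|_{H^{s+\alpha}}\le C\|p\|_{H^s}$; see \cite{B} and \cite[Section 2.8]{BCD}. One combines it with the elementary bound
\[
\|\Delta_jT_ap-a\Delta_jp\|_{L^2}\le C2^{-j\alpha}\|a\|_{C^\alpha}\sum_{|k-j|\le4}\|\Delta_kp\|_{L^2}
\]
for $a=\Gamma'(p)$, and with the usual commutator estimate \cite[Section 2.10]{BCD}.

\section{Regularity of weak solutions}

In this section $\nu>0$ and $F$ are arbitrary smooth functions of $(t,x)$, and $\DD=\partial_t+\xi\partial_x+F\partial_\xi$.

\begin{thm}\label{T3}
Every weak solution of \eqref{2.2} in $\OO$ belongs to $C^\infty(\OO)$, the wall included.
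\end{thm}

For $F=0$ and $\nu=1$, and with a somewhat different notion of weak solution, this was proved in \cite{JLY}. We need two lemmas.

\begin{lem}\label{L31}
Every weak solution of \eqref{2.2} is locally H\"older continuous in $\OO$.
\end{lem}

\begin{proof}
By Lemma \ref{L23}, only the wall needs attention. The proof has three steps. Let $\mathcal C_r=(-r^2,0)\times(-r^3,r^3)\times[0,r)$. In the first two steps, $q$ is a weak solution in $\mathcal C_1$ with
\[
\lambda\le w,\nu\le\Lambda,\qquad |F|\le\eps\le\min\{1,\lambda^3/8\}.
\]
All constants depend only on $\lambda,\Lambda$. Let $w_-$ and $w_+$ be the infimum and supremum of $w$ in $\mathcal C_1$, and let $\omega=w_+-w_-$.

(1) \emph{An auxiliary function.} Let $P_*=(-\frac12,-\frac18,\frac12)$. Lemma \ref{L23}, applied to $q-\inf q$, gives $r_0\in(0,\frac1{16})$ such that $|w-w(P_*)|\le\omega/4$ in the cube of center $P_*$ and half side $2r_0$. For $-\frac12\le t\le0$, set $\gamma=4\Lambda^3/r_0^2$ and
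\[
\ell=r_0e^{-\gamma(t+1/2)},\quad p_1=\frac{\xi+t}{r_0},\quad p_2=\frac{x+t^2/2}{\ell},\quad s=1-p_1^2-p_2^2,\quad \psi=e^{-\mu(t+1/2)}s_+^3 .
\]
The support of $\psi$ is a tube that starts inside the cube and ends around the origin. It stays away from $|x|=1$ and $\xi=1$. On the wall $p_1\le0$, so $\psi_\xi\ge0$ there.

We have $\DD p_1=(1+F)/r_0$ and $\DD p_2=r_0p_1/\ell+\gamma p_2$. Hence, where $s>0$ and for any $a\in[\lambda^3/4,4\Lambda^3]$,
\begin{align*}
e^{\mu(t+1/2)}(\DD\psi-a\psi_{\xi\xi})
&\le-\mu s^3+6s^2\Big(\frac a{r_0^2}-\gamma p_2^2\Big)+Cs^2|p_1|-\frac{24a}{r_0^2}sp_1^2\\
&\le(6\gamma-\mu)s^3+C's^2|p_1|-\frac{6\lambda^3}{r_0^2}sp_1^2 .
\end{align*}
Here we used $a/r_0^2\le\gamma$ and $1-p_2^2=s+p_1^2$. By Young's inequality we can fix $\mu$ so large that the last expression is nonpositive.

(2) \emph{Reduction of the oscillation.} Let $k=2\lambda^{-2}\eps(2+t-\xi)$. Then $0\le k\le4\eps/\lambda^2\le\lambda/2$, $\DD k\ge0$ and $k_{\xi\xi}=0$. The functions
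\[
\underline w=w_-+\tfrac14\omega\psi-k,\qquad \overline w=w_+-\tfrac14\omega\psi+k
\]
take values in $[\lambda/2,2\Lambda]$. On the wall, $\nu\underline w\,\underline w_\xi\ge\eps$ and $\nu\overline w\,\overline w_\xi\le-\eps$. By step (1), they are a lower and an upper barrier, respectively.

Suppose that $w(P_*)\ge w_-+\omega/2$. Then $\underline w\le w$ for $t$ close to $-\frac12$, and also outside the tube. Apply \eqref{2.7} to $q$ and $1/\underline w$, with $\varphi=1$ near the tube. This gives $\underline w\le w$ for $-\frac12<t<0$. If instead $w(P_*)\le w_+-\omega/2$, then $w\le\overline w$ in the same way. Since $\psi(0,0,0)>0$, there are $\delta,\kappa\in(0,1)$ such that in both cases
\begin{equation}\label{3.1}
\osc_{\mathcal C_\delta}w\le(1-\kappa)\osc_{\mathcal C_1}w+C\eps .
\end{equation}

(3) \emph{Conclusion.} The function $w(t_0+r^2t,x_0+r^3x,r\xi)$ solves the same problem with $F$ replaced by $rF$. Iterating \eqref{3.1}, we find that the oscillation of $w$ on $(t_0,x_0,0)+\mathcal C_r$ is at most $Cr^\alpha$ for some $\alpha>0$, locally uniformly in $(t_0,x_0)$.

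Let $P=(t,x,\xi)$ and $P'$ be points in $\{\xi>0\}$ at a small distance $r^4$ from each other. If $\xi\le r$, both lie in one such cylinder of radius $3r$. If $\xi>r$, apply Lemma \ref{L23} on the unit cube to
\[
(t',x',\xi')\mapsto q(t+r^2t',\,x+r^2t'\xi+r^3x',\,\xi+r\xi').
\]
In these variables $P'$ is at distance $O(r)$ from the origin. In both cases $|w(P)-w(P')|\le Cr^\alpha$, after decreasing $\alpha$ if necessary.
\end{proof}

The second lemma is a version, with Neumann conditions, of the hypoelliptic estimate in \cite{Bou}.

\begin{lem}\label{L32}
Let $a_0>0$, let $I=(0,L)$, and put $R=(1+k_1^2+k_2^2)^{1/2}$ for $k\in\R^2$. For $\psi\in L^2(I)$, the problem
\[
-a_0\phi''-i(k_1+k_2\xi)\phi+\phi=\psi,\qquad\phi'(0)=\phi'(L)=0,
\]
has a unique solution, and $\|\phi''\|+R^{1/3}\|\phi'\|+R^{2/3}\|\phi\|\le C(a_0,L)\|\psi\|$ in the norm of $L^2(I)$.
\end{lem}

\begin{proof}
The Lax--Milgram theorem gives the solution, together with
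\begin{equation}\label{3.2}
a_0\|\phi'\|^2+\|\phi\|^2\le\|\psi\|\|\phi\| .
\end{equation}
Put $l=k_1+k_2\xi$, and let $n$ be $R^{-2/3}l$ truncated to $[-1,1]$, so that $|n'|\le R^{1/3}$. Multiplying by $n\bar\phi$ and taking imaginary parts gives
\[
\int ln|\phi|^2\le a_0R^{1/3}\|\phi'\|\|\phi\|+\|\psi\|\|\phi\| .
\]
We have $ln\ge0$, and $ln\ge R^{2/3}$ outside the set $Z=\{\xi\in I:|l|<R^{2/3}\}$. Moreover $|Z|\le CR^{-1/3}$. This is clear if $R$ is bounded or if $|k_2|\ge R/(10+10L)$, and otherwise $Z$ is empty. Using $\|\phi\|_\infty^2\le C\|\phi\|(\|\phi\|+\|\phi'\|)$ on $Z$, we get
\[
R^{2/3}\|\phi\|^2\le CR^{1/3}\|\phi\|(\|\phi\|+\|\phi'\|)+\|\psi\|\|\phi\| .
\]
Young's inequality and \eqref{3.2} give $R^{2/3}\|\phi\|\le C\|\psi\|$, and then $R^{1/3}\|\phi'\|\le C\|\psi\|$. Finally, multiplying by $-\bar\phi''$ and taking real parts gives
\[
a_0\|\phi''\|^2\le|k_2|\|\phi\|\|\phi'\|+\|\psi\|\|\phi''\|\le C\|\psi\|^2+\|\psi\|\|\phi''\| .\qedhere
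\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After shrinking $\OO$, we may assume that $\OO\subset\R^2\times[0,L)$ and $q\in C^\alpha(\OO)$, with $0<\alpha\le1/3$. Let $X^s=L^2(I;H^s_\tau(\R^2))$. Then $q\in X^s_{loc}(\OO)$ for $0<s<\alpha$.

(1) \emph{Tangential regularity.} We show that $q\in X^s_{loc}$ with $s>0$ implies $q\in X^{s+\alpha}_{loc}$. Fix $P_0\in\OO$, and put $q_0=q(P_0)$ and $a_0=\nu(P_0)q_0^{-2}$. Take cutoffs $\chi,\chi_1$ with values in $[0,1]$, supported close to $P_0$, such that $\chi=1$ near $P_0$, $\chi_\xi=0$ on the wall, and $\chi_1=1$ on the support of $\chi$. Set
\[
p=\chi_1(q-q_0),\qquad f=\chi p,\qquad\Gamma(p)=\frac1{q_0}-\frac1{q_0+p},\qquad a=a_0+\chi_1(\nu\Gamma'(p)-a_0).
\]
By continuity of $q$, we can choose the support of $\chi_1$ so that $|p|\le q_0/2$ and $\|a-a_0\|_\infty$ is as small as we wish.

Let $\varphi_\xi=0$ on the wall, and test the equation with $\chi\varphi$. Since $w=1/q_0-\Gamma(p)$ on the support of $\chi$, an integration by parts gives
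\begin{equation}\label{3.3}
\int f(\varphi_t+\xi\varphi_x)+\nu\chi\Gamma(p)\varphi_{\xi\xi}+h_1\varphi_\xi+h_0\varphi=0,
\end{equation}
where
\[
h_1=F\chi q+2\nu\chi_\xi\Gamma(p),\qquad h_0=(\chi_t+\xi\chi_x)p+F\chi_\xi q+\nu\chi_{\xi\xi}\Gamma(p).
\]
Both belong to $X^s$. Write $f_j=\Delta_jf$, and let $\|\cdot\|$ be the norm of $L^2(\R^2\times I)$. We apply Lemma \ref{L24} for each $\xi$ and use $\nu\chi\Gamma'(p)=a\chi$. This yields
\[
\Delta_j(\nu\chi\Gamma(p))=af_j+r_j,\qquad\sum_j2^{2j(s+\alpha)}\|r_j\|^2<\infty .
\]
By the Fourier transform in $\tau$ and Lemma \ref{L32}, we can solve
\[
-\varphi_t-\xi\varphi_x-a_0\varphi_{\xi\xi}+\varphi=f_j,\qquad\varphi_\xi|_{\partial I}=0,
\]
with $\|\varphi_{\xi\xi}\|+2^{j/3}(\|\varphi_\xi\|+\|\varphi\|)\le C_0\|f_j\|$. The constant $C_0$ depends only on $a_0$ and $L$. The function $\Delta_j\varphi$ is smooth in $\tau$ and $H^2$ in $\xi$, so it may be used in \eqref{3.3}. We obtain
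\[
\|f_j\|^2=\int\big((a-a_0)f_j+r_j\big)\varphi_{\xi\xi}+(\Delta_jh_1)\varphi_\xi+(\Delta_jh_0+f_j)\varphi .
\]
If $C_0\|a-a_0\|_\infty\le1/2$, it follows that
\[
\|f_j\|\le2C_0\Big(\|r_j\|+2^{-j/3}\big(\|\Delta_jh_1\|+\|\Delta_jh_0\|+\|f_j\|\big)\Big).
\]
Hence $f\in X^{s+\alpha}$. As $P_0$ is arbitrary, induction shows that $q\in X^s_{loc}(\OO)$ for all $s$.

(2) \emph{Normal regularity.} We have $(\nu w)_{\xi\xi}=-q_t-\xi q_x-(Fq)_\xi$. If $q$ and $w$ lie locally in $H^k_\xi H^s_\tau$ for all $s$, with $k\ge0$, this equation puts $w$ locally in $H^{k+1}_\xi H^s_\tau$ for all $s$. The same then holds for $q=1/w$, because these spaces are stable under smooth compositions when $s$ is large. Induction on $k$ completes the proof.
\end{proof}

\section{Approximation scheme and life span}

Throughout this section $T<T_0$ is fixed, $K$ is as in \eqref{2.4}, and $s=1-z$.

\subsection{Barriers}

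\begin{lem}\label{L41}
Let $M^2=5K^2(T+1)$, $\mathfrak g(s)=s\sqrt{\log(e/s)}$ and $\delta\le1$. Then
\[
\oW_\delta=M(t+\delta)^{-1/2}\mathfrak g(1-z)
\]
is an upper barrier on $\{0\le t\le T,\ t+\delta>0\}$, and $\oW_\delta\ge1-z$.
\end{lem}

\begin{proof}
One checks that $0<s\mathfrak g'\le\mathfrak g$, $\mathfrak g\mathfrak g''\le-\frac12$ and $\mathfrak g(1)\mathfrak g'(1)=\frac12$. By \eqref{2.4},
\[
\frac{\LL\oW_\delta}{\oW_\delta}\ge-\frac1{2(t+\delta)}-2K+\frac{M^2}{2K(t+\delta)}\ge0 .
\]
On the wall, $\nu\oW_\delta\partial_z\oW_\delta+A\le-M^2/(2K(T+1))+K\le0$.
\end{proof}

Let $m:(0,1]\to(0,1]$ be nondecreasing, and let $s_0=e^{-KT}$. Take a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,s_0/2]$, $\chi=0$ on $[s_0,1]$ and $|\chi'|\le4/s_0$. Define
\[
G(s)=\int_0^s\chi(r)\int_0^rm(r')\,dr'dr,\qquad V(t,z)=G\big((1-z)e^{-Kt}\big).
\]
Then $0\le G'\le1$ and $G''\ge-4$, and $G$ is constant on $[s_0,1]$. For $0\le t\le T$ and $0\le z<1$, it follows that
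\begin{equation}\label{4.1}
\begin{gathered}
0<V\le s\,m(s),\qquad V_t\le0,\qquad V_t+AV_z\le0,\qquad|V_z|\le1,\qquad V_{zz}\ge-4,\\
V|_{z=0}=G(1),\qquad V_z|_{z=0}=0 .
\end{gathered}
\end{equation}

\begin{lem}\label{L42}
(1) The function $\uW^0=e^{-5Kt}V$ satisfies $\LL\uW^0\le0$ for $t\le T$. It satisfies $\nu\uW^0\uW^0_z+A\ge0$ at all points of the wall where $P_x\le0$.

(2) There is $T_1\in(0,T]$, depending only on $K,T,m$, and a lower barrier $\uW(t,z)$ on $[0,T_1]$ that is nonincreasing in $t$ and satisfies $0<\uW\le s\,m(s)$.
\end{lem}

\begin{proof}
By \eqref{2.4} and \eqref{4.1}, $\LL\uW^0\le(-5K+K+4K)\uW^0=0$. On the wall, $\nu\uW^0\uW^0_z+A=-P_x/U$. This proves (1).

For (2), choose a smooth $\vartheta:[0,1]\to[\frac12,1]$ with $\vartheta'(0)=2e^2K^2/G(1)^2$, and put $\uW=e^{-\mu t}\vartheta(z)V$. By \eqref{4.1}, $\LL\uW\le(C-\mu)\uW$, where $C$ depends only on $K$ and $\vartheta$. Take $\mu=C$ and $T_1=\min\{T,1/\mu\}$. For $t\le T_1$, on the wall,
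\[
\nu\uW\,\uW_z\ge K^{-1}e^{-2}\cdot\tfrac12\vartheta'(0)G(1)^2=K\ge-A .\qedhere
\]
\end{proof}

\subsection{The approximate solutions and their convergence}

We first record an energy estimate. Let $q$ be a weak solution of \eqref{2.2}, and let $\chi(x,\xi)$ be a cutoff, which need not vanish on the wall. The flux is $J=Fq-\nu q^{-2}q_\xi$. Testing with $\chi^2q$ and using Young's inequality gives
\begin{equation}\label{4.2}
\frac d{dt}\int\chi^2q^2+K^{-1}\int\chi^2\Big(\frac{q_\xi}q\Big)^2\le C,
\end{equation}
where $C$ depends only on $\chi$, the outer flow and an upper bound for $q$ on the support of $\chi$.

\begin{pro}\label{P41}
Let $Q_0$ satisfy \eqref{2.5}. Then \eqref{2.3} has a smooth admissible solution on $[0,T_1)$, where $T_1$ is given by Lemma \ref{L42}.
\end{pro}

\begin{proof}
For $n\ge2$, set
\[
z_n=1-\frac1n,\qquad\Omega_n=(0,T_1)\times\R\times(0,z_n),\qquad Q_0^n=\max\Big\{Q_0,\frac1{\oW_{1/n}(0,z)}\Big\},\qquad\kappa_n=\frac1{\uW(0,z_n)} .
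\]
On $\overline{\Omega_n}$, the functions $1/\oW_{1/n}\le1/\uW$ take values in a compact interval of $(0,\infty)$. Let $\Phi_n\in C^1(\R)$ be equal to $-1/Q$ on this interval and affine outside it. We consider
\begin{equation}\label{4.3}
\begin{cases}
Q_t+(bQ)_x+(AQ-\nu\Phi_n(Q)_z)_z=0\quad\text{in }\Omega_n,\\
(AQ-\nu\Phi_n(Q)_z)|_{z=0}=0,\qquad Q|_{z=z_n}=\kappa_n,\qquad Q|_{t=0}=Q_0^n .
\end{cases}
\end{equation}

(1) \emph{Solvability.} Let $\varpi=\exp(-\sqrt{1+x^2})$. The measurable functions $a$ with $\min\Phi_n'\le a\le\max\Phi_n'$ form a closed convex set $\mathcal K\subset L^2(\Omega_n;\varpi)$. For $a\in\mathcal K$, replace $\Phi_n(Q)_z$ by $aQ_z$ in \eqref{4.3}. Multiplying this linear problem by $(Q-\kappa_n)\varpi$ produces no boundary terms, and gives
\[
\sup_t\int\varpi Q^2\,dxdz+\int_{\Omega_n}\varpi Q_z^2\le C_n
\]
uniformly in $a$. A weak solution $Q[a]$ is obtained by adding a term $\eps Q_{xx}$, applying Galerkin's method and taking a weak limit. The energy inequality shows that it attains its initial value strongly. It is unique by Lemma \ref{L21}.

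In the variables $(t,x,\xi)$, the function $q=Q[a]/U$ solves $\DD q=(\nu U^2aq_\xi)_\xi$. By Lemma \ref{L23}, every sequence $Q[a_j]$ has a subsequence that converges locally uniformly in $\Omega_n$. If $a_j\to a$, the limit is $Q[a]$ by uniqueness. By dominated convergence, the map $a\mapsto\Phi_n'(Q[a])$ is therefore continuous and compact on $\mathcal K$. Schauder's fixed point theorem gives a solution $Q^n$ of \eqref{4.3}.

(2) \emph{Uniform bounds.} By construction, the inequalities
\begin{equation}\label{4.4}
1/\oW_{1/n}\le Q^n\le1/\uW
\end{equation}
hold at $t=0$ and at $z=z_n$. Apply \eqref{2.7} with $\Phi=\Phi_n$, taking for $\varphi$ the function $\Theta(t,x)$ in the proof of Proposition \ref{P21}. This shows that \eqref{4.4} holds in $\Omega_n$. Thus $\Phi_n(Q^n)=-1/Q^n$, and $Q^n$ is a weak solution of \eqref{2.3} for $z<z_n$.

(3) \emph{Convergence.} By \eqref{4.4} and \eqref{4.2}, on compact subsets of $(0,T_1)\times\R\times[0,1)$ the functions $Q^n$ and $1/Q^n$ are uniformly bounded, and $Q^n_z$ is bounded in $L^2$. By Lemma \ref{L23}, a subsequence converges locally uniformly in $\{0<z<1\}$. The limit $Q$ is a weak solution, and it is smooth by Theorem \ref{T3}. It satisfies $\uW\le W\le\oW_0$, which gives (C1) and (C2). For $\varphi\in C_c^\infty(\R\times(0,1))$ and large $n$,
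\[
\Big|\int(Q^n(t)-Q_0^n)\varphi\Big|=\Big|\int_0^t\!\!\int Q^n(b\varphi_x+A\varphi_z)-\frac{\nu}{Q^n}\varphi_{zz}\Big|\le C\sqrt t
\]
by \eqref{4.4}. Since $Q_0^n\to Q_0$ locally uniformly, (C3) follows.
\end{proof}

\subsection{Uniqueness and proof of Theorem \ref{T1}}

\begin{lem}\label{L43}
Every admissible solution on $[0,T)$ satisfies
\begin{equation}\label{4.5}
W\le Mt^{-1/2}\mathfrak g(1-z),
\end{equation}
and $Q(t)\to Q_0$ in $L^1_{loc}(\R\times[0,1))$ as $t\to0$.
\end{lem}

\begin{proof}
For $t_1>0$, apply Proposition \ref{P21} to $Q_1=1/\oW_{-t_1}$ and $Q_2=Q$. Here $D_0=0$, and \eqref{2.8} follows from (C1). Hence $W\le\oW_{-t_1}$. Letting $t_1\to0$ gives \eqref{4.5}.

For the second claim we use the variables $(t,x,\xi)$, in which $q$ is smooth for $t>0$ by Theorem \ref{T3}. Since $Q$ is bounded, it is enough to work on $(0,2\delta)\times B$, where $B$ is a ball with closure in $\{0<\xi<U(0,x)\}$ and $\delta$ is small. On this set $q$ is bounded and, by \eqref{4.2}, $q_\xi/q\in L^2$. Thus $f=q^2$ is bounded, $f_\xi\in L^2$, and
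\[
f_t+\xi f_x+H_\xi=S,\qquad H=2qJ\in L^2,\qquad S=2q_\xi J\in L^1 .
\]
For $0<h,h'<\delta$, write $[f](t)=f(t+h)-f(t+h')$, and define $[H],[S]$ likewise. For $\chi\in C_c^\infty(B)$,
\[
\frac12\frac d{dt}\int\chi^2[f]^2=\int\xi\chi\chi_x[f]^2+[H](\chi^2[f])_\xi+[S]\chi^2[f].
\]
Translations are continuous in $L^1$ and $L^2$. So, as $h,h'\to0$, both the right side and $\int\chi^2[f]^2$ tend to zero in $L^1(0,\delta)$. It follows that $\int\chi^2[f]^2\to0$ at $t=0$. Hence $q(h)^2$ converges strongly as $h\to0$, and so does $q(h)$. By (C3), the limit is the initial value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L43}, Proposition \ref{P21} applies with $t_1=0$ to any two admissible solutions, in either order. This gives (2), and with it uniqueness and periodicity.

Let $T^*$ be the supremum of the times, at most $T_0$, up to which an admissible solution exists. Proposition \ref{P41} gives $T^*>0$, and by uniqueness there is a smooth admissible solution on $[0,T^*)$. Since $\int_0^1ds/\mathfrak g(s)=\infty$, \eqref{4.5} gives $\int_0^1Q\,dz=\infty$. By Subsection 2.1, we obtain a smooth solution $(u,v)$ of \eqref{1.1}.

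Condition (C2) gives (M2), and also the uniform convergence $u\to U$ as $\eta\to\infty$. Then \eqref{4.5} gives the rest of (M1) and the bound in (1). Lemma \ref{L43} and \eqref{2.6} give (M3). Every monotone solution yields an admissible one, so it is a restriction of $(u,v)$.

It remains to prove (3). Let $\beta=\sigma/(\sigma-1)>1$. The hypothesis says that $1/Q_0$ is comparable to $s^\beta$. If $W$ is comparable to $s^\beta$, then $1+N$ is comparable to $s^{1-\beta}$, and (3) follows. We compare $W$ with two barriers by Proposition \ref{P21}.

The function $W_-=\eps e^{-K(\beta+1)t}s^\beta$ is convex in $z$, so $\LL W_-\le0$. For small $\eps$, it lies below $W$ initially and, by (C2), on the wall. Hence $W\ge W_-$.

For the upper bound, put
\[
W_+=\Lambda(t)\,s\,h(r),\qquad h(r)=\frac r{1+r},\qquad r=e^{\mu t}s^{\beta-1},\qquad\Lambda(t)=\Lambda_0e^{K(\beta+1)t}.
\]
From $0<rh'\le h\le1$ and $r(rh')'\le rh'$, we get $\Lambda h\le\partial_sW_+\le\beta\Lambda h$ and $s\,\partial_s^2W_+\le\beta^2\Lambda rh'$. Therefore
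\[
\LL W_+\ge\Lambda s\,rh'\,(\mu-K\beta^2\Lambda^2)\ge0\qquad\text{if }\mu=K\beta^2\Lambda(T)^2 .
\]
On the wall $h\ge\frac12$, so $\nu W_+\partial_zW_++A\le-\Lambda_0^2/(4K)+K$. Thus for large $\Lambda_0$, $W_+$ is an upper barrier lying above $1/Q_0$ at $t=0$. Hence $W\le W_+\le C_Ts^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

(1) \emph{Continuation.} Suppose that $T^*<T<T_0$ and that \eqref{1.4} fails. The empty set has infimum $+\infty$, so this includes the case $P_x\le0$. Together with (C2), the failure of \eqref{1.4} gives $m_0>0$ such that $W(t,x,0)\ge m_0$ whenever $0<t<T^*$ and $P_x(t,x)>0$.

Build $\uW^0$ from the function $\min\{m,m_0\}$, with $m$ as in \eqref{2.5}. At a point of the wall where $W<\uW^0$, we have $W<m_0$, and hence $P_x\le0$. By Lemma \ref{L42}(1), Proposition \ref{P21} applies to $Q_1=Q$ and $Q_2=1/\uW^0$. It gives
\[
W(t,x,z)\ge\uW^0(T,z),\qquad0<t<T^* .
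\]
So for every $t_2<T^*$, $Q(t_2)$ satisfies \eqref{2.5} with one and the same nondecreasing function $s\mapsto\uW^0(T,1-s)$. By Proposition \ref{P41}, there is an admissible solution starting from $Q(t_2)$ on a time interval whose length is bounded below independently of $t_2$. By uniqueness it agrees with $Q$ before $T^*$. For $t_2$ close to $T^*$ it extends $Q$ beyond $T^*$, which is a contradiction.

\medskip
(2) \emph{Breakdown.} Write $P_x(0,x_0)=3c$. For every sufficiently small $\delta>0$,
\[
F\le-2c,\qquad2\xi|x-x_0|\le c,\qquad\xi\le U/2
\]
on the set where $0\le t\le\delta$, $(x-x_0)^2\le c\delta$ and $0\le\xi\le c\delta$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,c\delta/2]$ and $\zeta=0$ on $[c\delta,\infty)$. Set $\varphi=\zeta(\xi+ct+(x-x_0)^2)$. For $\xi\ge0$ we have $\varphi|_{t=\delta}=0$ and
\[
\DD\varphi=\zeta'\cdot\big(c+2\xi(x-x_0)+F\big)\ge0 .
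\]
If $T^*>\delta$, testing \eqref{2.2} with $\varphi$ gives
\[
\int q\varphi\big|_{t=0}\,dxd\xi\le-\int_0^\delta\!\!\int\nu w_\xi\varphi_\xi
=\int_0^\delta\!\!\int\nu w\varphi_{\xi\xi}+\int_0^\delta\!\!\int_{\xi=0}\nu w\varphi_\xi\le C_\delta .
\]
By \eqref{4.5}, $C_\delta$ does not depend on the data. For the data in the theorem, $q|_{t=0}=\br/(\eps(U-\xi))$, so the left side tends to infinity as $\eps\to0$. Hence $T^*\le\delta$ for small $\eps$. The same argument applies at any starting time, and together with (1) it proves the equivalence.

\medskip
(3) \emph{The profile at $T^*$.} Fix $T\in(T^*,T_0)$. Take the trapezoid $\TT$ of Proposition \ref{P21}, with $t_1$ close to $T^*$, $R=2K(T^*-t_1)$ and any $t_2\in(t_1,T^*)$. There are $c_0,z_0>0$, independent of $t_2$, such that $A\le-c_0$ on $\TT\times[0,z_0]$. Build $V$ from a function $m$ with $Q(t_1)\le1/m(s)$, and put
\[
W_*=\eps e^{-\mu(t-t_1)}\sqrt{z+\delta}\;V(t-t_1,z),\qquad0<\delta\le1 .
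\]
By \eqref{4.1}, with $C$ depending only on $K$,
\[
\LL W_*\le W_*\Big(K-\mu+\frac{A/2+C\eps^2}{z+\delta}\Big).
\]
Choose $\eps\le1/2$ with $C\eps^2\le c_0/2$, and then $\mu$ large. We get $\LL W_*\le0$, and $\eps,\mu$ do not depend on $\delta$ or $t_2$. Also $W_*\le W$ at $t=t_1$. By (C2), $W_*\le W$ on the wall once $\delta$ is small in terms of $t_2$. Proposition \ref{P21} gives $W\ge W_*$. Letting $\delta\to0$ and then $t_2\to T^*$, we obtain $W\ge c(\theta)\sqrt z$ for $z\le\theta$ and $(t,x)$ near $(T^*,x_0)$. This is the stated lower bound.

By this bound, \eqref{4.5} and Lemma \ref{L23}, $Q$ extends continuously to $t=T^*$ for $0<z<1$ and $x$ near $x_0$, and $Q\le C(\theta)z^{-1/2}$ for $z\le\theta$. Hence $N=\br^{-1}\int_0^zQ$ extends continuously. By \eqref{4.5}, the extension is strictly increasing in $z$ and tends to infinity as $z\to1$. Its inverse function gives the continuous extension of $u/U$. \qed

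\begin{thebibliography}{99}
\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, J. Amer. Math. Soc. 28 (2015), 745--784.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.
\bibitem{B} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.
\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{DG} M. Ding and S. Gong, Global existence of weak solution to the compressible Prandtl equations, J. Math. Fluid Mech. 19 (2017).
\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's equation, Comm. Pure Appl. Math. 50 (1997), 1287--1293.
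\bibitem{FRY} L. Fan, L. Ruan and A. Yang, Local well-posedness of solutions to the boundary layer equations for 2D compressible flow, J. Math. Anal. Appl. 493 (2021).
\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, J. Amer. Math. Soc. 23 (2010), 591--609.
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. F. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019), 253--295; arXiv:1607.08068.
\bibitem{GGW} S. Gong, Y. Guo and Y.-G. Wang, Boundary layer problems for the two-dimensional compressible Navier--Stokes equations, Anal. Appl. 14 (2016), 1--37.
\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Global well-posedness and regularity of the dynamical Prandtl equation, arXiv:2606.13134.
\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, Comm. Pure Appl. Math. 68 (2015), 1683--1741.
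\bibitem{OS} O. A. Oleinik and V. N. Samokhin, Mathematical Models in Boundary Layer Theory, Chapman \& Hall/CRC, 1999.
\bibitem{WZ} Y. Wang and Z. Zhang, Blow-up criterion for the 2-D Prandtl equation, arXiv:2002.06327.
\bibitem{WXY} Y.-G. Wang, F. Xie and T. Yang, Local well-posedness of Prandtl equations for compressible flow in two space variables, SIAM J. Math. Anal. 47 (2015), 321--346; arXiv:1407.3637.
\bibitem{WZhu} Y.-G. Wang and S.-Y. Zhu, Back flow of the two-dimensional unsteady Prandtl boundary layer under an adverse pressure gradient, arXiv:1801.10481.
\bibitem{XZ} Z. Xin and L. Zhang, On the global existence of solutions to the Prandtl's system, Adv. Math. 181 (2004), 88--133.
\bibitem{XZZ} Z. Xin, L. Zhang and J. Zhao, Global well-posedness and regularity of weak solutions to the Prandtl's system, arXiv:2203.08988.
\end{thebibliography}

\end{document}
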